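# The bijective ratio of the k-server problem against online algorithms is two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angelopoulos, Renault and Schweitzer introduced the bijective ratio. For the k-server problem they bounded it by O(k) on the line, the circle and the star using the greedy algorithm, and by 2 on the line and the circle using k-Center. We show that on every compact metric space, and for every i.i.d. request distribution, one deterministic algorithm has asymptotic ratio less than 2 against all online algorithms. The constant 2 is best possible for every k ≥ 2. Against the offline optimum, we obtain a ratio independent of k on all continuous stars. The best previous bound in both settings was k.

## 1. Introduction

Let (X,d) be a compact metric space with k servers. Requests σ₁, σ₂, … are drawn independently from a Borel probability measure μ. Algorithms are Borel measurable, and $A_n$ denotes the cost of algorithm A on the first n requests. Write $Y\preceq Z$ if $\Pr(Y>t)\le \Pr(Z>t)$ for all t.

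We say that A has **ratio ρ against B** if there is a constant c such that
$$A_n\preceq \rho B_n+c\qquad\text{for all } n.$$

Suppose X is finite and μ is uniform. Sorting the sequences by cost shows that this holds exactly when, for each n, some bijection π of $X^n$ satisfies $A(\sigma)\le\rho B(\pi(\sigma))+c$ for all σ. This is the *asymptotic bijective ratio* of [1]. For general μ it is the corresponding stochastic dominance ratio. On the continuous line, circle and star, μ is normalized length.

### Previous results

- Angelopoulos, Renault and Schweitzer [1] give the greedy algorithm ratio at most 4k/3 on the line, k on the circle and 4k on the star. Their lower bounds for it are k/2 on the line and k/3 on the circle. They give k-Center ratio 2 on the line and the circle, and show that its ratio is unbounded on stars.
- Coester, Koutsoupias and Zbysiński [4] proved that the work function algorithm is k-competitive. This gives ratio k against all algorithms on every metric. To my knowledge it is the best bound known for general metrics and for stars, even against online algorithms.
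- Better bounds are known for single statistics of the cost. For the maximum, k-Center is within a factor 2 of every online algorithm [2]. For the mean, a k-median policy is within a factor 2 of every online algorithm (Cogill and Lall; see [3]) and within (2+o(1)) ln k of the offline optimum (Christou [3]). The bijective ratio requires one algorithm to be good at all quantiles and all horizons.

The upper bounds of [1] are also stated against offline algorithms. However, the bijection in the arXiv version is built request by request from the comparator's current configuration. For an offline comparator that configuration depends on later requests, so I can follow the argument only for online comparators. Nothing below relies on those bounds.

### New results

Let $a_n=\inf_B \mathbb E B_n$ and $w_n=\inf_B\operatorname{ess\,sup}B_n$, where B ranges over online algorithms with any initial configuration. Put
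$$\alpha=\lim a_n/n,\qquad \beta=\lim w_n/n .$$
These are the best average and worst-case costs per request. We assume that the support of μ has more than k points, since otherwise bounded total cost is possible. Then $0<\alpha\le\beta$, as shown in Section 2.1.

**Theorem 1.** For every X, μ, k and δ > 0 there are a deterministic online algorithm A and a constant c such that
$$A_n\preceq\Big(2-\frac{\alpha}{\beta}+\delta\Big)B_n+c$$
for all n and all online algorithms B. Here B may be randomized and may know n. In particular, a ratio below 2 is always attainable.

On the unit line and circle, α ≥ 1/(4k) and β ≤ 1/k. So every ratio above 7/4 is attainable there against online algorithms.

**Theorem 2.** For every k ≥ 2 and ρ < 2 there is a finite set X ⊂ ℝ, with μ uniform, on which no online algorithm has ratio ρ against all deterministic online algorithms. This holds even for randomized algorithms.

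Theorem 1 cannot hold against the offline optimum OPT. On k+1 points at mutual distance 1, a deterministic online algorithm pays n on some sequence, while OPT never pays more than ⌈n/k⌉. On continuous stars, however, the dependence on k disappears even against OPT.

**Theorem 3.** On every continuous star, with any finite number of rays of any lengths, a deterministic memoryless algorithm has ratio 24e < 66 against OPT.

More generally, let X be a finite connected metric graph with normalized length measure. Let Z be a set of points containing all vertices of degree at least 3, with 1 ≤ |Z| ≤ k. Then ratio $16e\,\big(1+\frac{k}{k-|Z|+1}\big)$ is attainable against OPT.

We also sharpen the bounds for the greedy algorithm itself.

**Theorem 4.** For k ≥ 2, the greedy algorithm has ratio k on the continuous line and 2k/3 on the continuous circle against all online algorithms.

The algorithm of Theorem 1 depends on μ and is not claimed to be efficient. Its additive constant depends on X, μ, k and δ. The additive constants in Theorems 3 and 4 depend only on k and the diameter.

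### Standard facts

An algorithm is *lazy* if at each step it only moves one server to the request. Every online algorithm can be made lazy without raising its cost on any prefix. A randomized algorithm is a mixture of deterministic ones.

It therefore suffices to consider online comparators in the class 𝓛 of lazy deterministic algorithms with arbitrary initial configuration. Given any history, the continuation of an algorithm in 𝓛 is again an algorithm in 𝓛, running on fresh requests.

We also use the following fact.

**(S)** If each of $Y_1,\dots,Y_j$ satisfies $Y_i\preceq Z$ conditionally on the past, then $\sum Y_i$ is dominated by a sum of j independent copies of Z. The same holds with the order reversed.

To prove it, replace the terms one at a time, starting with the last.

## 2. Proof of Theorem 1

The case k = 1 is trivial, so let k ≥ 2. Scale X to have diameter 1. A lazy algorithm then pays at most 1 per request, and changing configuration costs at most k. Define
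$$V_n(t)=\sup_{B\in\mathcal L}\Pr(B_n\le t).$$
Every online algorithm satisfies $\Pr(B_n\le t)\le V_n(t)$.

### 2.1 Parameters, and reduction to one budget

Choose k+1 points in the support of μ, and η > 0 such that they are pairwise at least 4η apart. In any configuration, one of them is at distance at least 2η from all servers. Hence there is $p_0>0$ with
$$\mu\{x: d(x,C)\ge\eta\}\ge p_0\quad\text{for every configuration }C.\tag{1}$$

Conditioning on a prefix shows that $a_n$ and $w_n$ are superadditive. So α and β exist, and $\beta\ge\alpha\ge a_1\ge\eta p_0>0$.

Fix ε = 1/r for an integer r ≥ 5. Fix a block length b with $a_b\ge4(k+1)/\varepsilon$, and write
$$a=a_b,\qquad w=w_b,\qquad \rho=2-a/w+\varepsilon .$$
Note that $a\le w\le b$ and ρ ≥ 1+ε. Let L be a large multiple of r, and put
$$L'=\rho(1+8\varepsilon)L,\qquad n_0=(1+4\varepsilon)Lb/a .$$
Constants, including those in O(·), may depend on X, μ, k, ε and b. They do not depend on L, n or the comparator.

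**Proposition 5.** For all large L there is a deterministic online algorithm F such that $\Pr(F_n\le L')\ge V_n(L)$ for all n.

*Proof of Theorem 1 from Proposition 5.* Algorithm A works in rounds. In each round it moves to the initial configuration of F and runs a fresh copy of F. The first request that would bring the cost of this copy above L′ is served by any one server and ends the round. Each round costs at most L′+k+1. The round lengths $T_i$ are i.i.d., with $\Pr(T_i>n)\ge V_n(L)$.

Cut the run of B ∈ 𝓛 into rounds, each ending as soon as its cost exceeds L. Their lengths satisfy $\Pr(T'_i>n\mid\text{past})\le V_n(L)$. By (S),
$$T'_1+\dots+T'_j\preceq T_1+\dots+T_j\quad\text{for all } j.$$
So the numbers of rounds completed by time n satisfy $N_A\preceq N_B$. Since $A_n\le(L'+k+1)(N_A+1)$ and $B_n\ge LN_B$,
$$A_n\preceq\frac{L'+k+1}{L}\,B_n+(L'+k+1).$$
Take ε small, then b large, then L large. The factor becomes at most 2−α/β+δ. ∎

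Algorithm F has an *opening* followed by a *main stage*. For $n\ge n_0$, cost at most L is a rare event for every algorithm, and the opening matches its probability. For $n<n_0$ we must control the upper tail of the cost, and the main stage does this.

### 2.2 A slightly larger budget gains any polynomial factor

**Lemma 6.** Fix D > 0. For all large L and all $n\ge n_0$,
$$V_n((1+3\varepsilon)L)\ge n^D\,V_n(L).$$

*Proof.* Let u = εL.

*Large n.* Given B ∈ 𝓛, simulate it as follows. Call a request *far* if it is at distance at least η from the current configuration of B. Each far request is *skipped* with probability 1/2. A skipped request is served by a round trip, at cost at most 2, and is not shown to B. All other requests are passed to B.

For a set I of u times, consider the event that exactly the requests in I are skipped and that B pays at most L on the others. To bound its probability, integrate over the passed requests. By (1), each time in I contributes a factor at least $p_0/2$. Each passed far request contributes a factor 1/2, and there are at most L/η of these. So the event has probability at least
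$$(p_0/2)^u\,2^{-L/\eta}\Pr(B_{n-u}\le L).$$

These events are disjoint, and $B_{n-u}\le B_n$. Using $\binom nu\ge(n/u)^u$, we get, for a constant C > 0,
$$V_n(L+2u)\ge\binom nu(p_0/2)^u\,2^{-L/\eta}\,V_n(L)\ge\Big(\frac n{CL}\Big)^uV_n(L).$$
If n ≥ 2CL and L is large, the factor is at least $(n/CL)^D2^{u-D}\ge n^D$.

*The range $n_0\le n<2CL$.* Each block of b requests has cost in [0,b] and conditional mean at least a. Azuma's inequality, applied to the first $\lfloor n_0/b\rfloor$ blocks, gives $V_n(L)\le e^{-c_1L}$ for a constant $c_1>0$.

Split the n requests into h = ⌈2C/ε⌉ intervals of lengths $n_i\le u$. Round the cost of each interval up to an integer. A union bound and successive conditioning give
$$V_n(L)\le(L+1)^hP,\qquad P=\max\prod_{i=1}^h V_{n_i}(t_i).$$
The maximum is over integers $0\le t_i\le L$ with $\sum t_i\le L+h$.

In a maximizing product, raise the budget of the smallest factor by u. That factor becomes 1, so the product becomes at least $P^{1-1/h}$. Concatenating algorithms for the intervals costs at most hk more. Therefore
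$$V_n(L+h+u+hk)\ge P^{1-1/h}\ge e^{c_1L/h}(L+1)^{-h}\,V_n(L).$$
Since n < 2CL, this proves the lemma for large L. ∎

### 2.3 The opening

The opening reads a guess for the horizon from the requests, and then follows a plan for that horizon.

**Reading a guess.** There is a deterministic procedure of total cost at most 1 that outputs each integer N ≥ 2 with probability at least $N^{-D_0}$, for a constant $D_0$.

- Suppose μ has two atoms. Start with a server on each. Read requests to these atoms as the bits of a prefix code in which N has length O(log N). Any other request is served, and the procedure fails.
- Otherwise μ has a nonatomic part of mass $p_1>0$. Choose disjoint Borel sets of masses $p_1/N^2$, for N ≥ 2. Output the index of the set containing the first request, and fail if there is none.

If the procedure fails or outputs $N<n_0$, the opening ends. Otherwise it follows the plan for N.

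**The plan for N.** Let $t_*=\varepsilon(1+3\varepsilon)L$. Cut the run of an algorithm in 𝓛 whenever the cost since the last cut exceeds $t_*$. If N requests cost at most $rt_*=(1+3\varepsilon)L$, there are fewer than r cuts. The requests then split into r intervals, possibly empty, each of cost at most $t_*+1$.

A union bound over the interval lengths shows that some $s_1+\dots+s_r=N$ satisfy
$$\prod_{i=1}^r V_{s_i}(t_*+1)\ge(N+1)^{-r}\,V_N((1+3\varepsilon)L).$$
The product is symmetric, so we may order the lengths as $s_1\ge\dots\ge s_r$.

The plan has r phases. For phase i, choose $B^i\in\mathcal L$ with $\Pr(B^i_{s_i}\le t_*+1)\ge\frac12V_{s_i}(t_*+1)$. Move to its initial configuration and run it for $s_i$ requests. Abort the plan as soon as $B^i$ has paid more than $t_*+1$. The opening ends when the plan is completed or aborted.

For large L, each phase costs at most $t_*+k+2\le\varepsilon(1+4\varepsilon)L$.

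**Proposition 5 for $n\ge n_0$.** If the guess is n and the plan is completed, then $F_n\le1+(1+4\varepsilon)L\le L'$. By Lemma 6, this has probability at least
$$n^{-D_0}\,2^{-r}(n+1)^{-r}\,V_n((1+3\varepsilon)L)\ge V_n(L).$$

**The opening is always cheap.** Suppose the opening has served s requests and is in phase i. The phase lengths are nonincreasing, so $s\ge(i-1)\varepsilon n_0$. The cost so far is at most $1+i\varepsilon(1+4\varepsilon)L$. Since ε ≤ 1/5, on every input
$$\text{cost of the first } s \text{ requests of the opening}\ \le\ as/b+2\varepsilon L.\tag{2}$$

### 2.4 An upper tail that no online algorithm avoids

Put g(0) = a, and for λ > 0 define
$$g(\lambda)=\inf_{B\in\mathcal L}\frac1\lambda\log\mathbb E e^{\lambda B_b}.$$
By Jensen's inequality, g is nondecreasing and $a\le g\le w$. By Hoeffding's lemma, $g(\lambda)\le a+\lambda b^2/8$. In particular,
$$g(\lambda_0)\le a+1\qquad\text{for }\lambda_0=8/b^2.\tag{3}$$

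**Lemma 7.** There is a constant K ≥ 0 such that $\Pr(B_b>w-1)\ge e^{-K}$ for all B ∈ 𝓛.

*Proof.* Partition X into finitely many Borel cells of diameter at most 1/(4b). Let p be the least positive cell mass. Suppose that $\Pr(B_b>w-1)<p^b$ for some B.

Build a new algorithm. When a request falls in a cell of positive mass, feed B a point of that cell. Choose it so that the probability of $\{B_b>w-1\}$, conditioned on the points fed so far, grows by a factor at most 1/p. Such a point exists by averaging over the cell, and it can be chosen as a function of the cells seen so far. Follow B, and serve the true request by a detour of cost at most 1/(2b).

After b steps the conditional probability is less than 1, so it is 0. The new algorithm therefore pays at most w−1/2 almost surely. This contradicts the definition of w. ∎

Define
$$J(\theta)=\sup_{\lambda\ge0}\lambda(\theta-g(\lambda)).$$
Lemma 7 gives $\lambda g(\lambda)\ge\lambda(w-1)-K$. So for θ ≤ w−2,
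$$\lambda(\theta-g(\lambda))\le K-\lambda\qquad\text{and}\qquad0\le J(\theta)\le K.\tag{4}$$

For the rest of Section 2, let $n<n_0$ and m = ⌊n/b⌋. Then
$$ma\le(1+4\varepsilon)L,\qquad m\le\varepsilon L/2.\tag{5}$$

**Lemma 8.** Suppose $m(w-2)\ge(1+\varepsilon)L$, and let θ = (1+ε)L/m. Then
$$1-V_n(L)\ge\exp\big(-mJ(\theta)-O(1)\big).$$

*Proof.* We use Cramér's change of measure. Fix B ∈ 𝓛, and define a law Q on the first m blocks, one block at a time.

Given the past, let Y be the cost of the next block. If $\mathbb EY\ge\theta$, leave the law of the block unchanged. Otherwise reweight it by $e^{\lambda Y}/\mathbb Ee^{\lambda Y}$, where λ > 0 makes the new mean equal to θ. Such a λ exists because $\Pr(Y>\theta)>0$ by Lemma 7. The relative entropy of this step is
$$\lambda\theta-\log\mathbb Ee^{\lambda Y}\le\lambda(\theta-g(\lambda))\le J(\theta).$$
By the chain rule, $\mathrm{KL}(Q\,\|\,\mu^{mb})\le mJ(\theta)$.

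Let $E=\{B_{mb}>L\}$. Under Q, the conditional means of the block costs sum to at least (1+ε)L. Chebyshev's inequality for the martingale part gives
$$Q(E)\ge1-\frac{mb^2}{(\varepsilon L)^2}=1-O(1/L).$$
The data-processing inequality gives $Q(E)\log(1/\Pr(E))\le mJ(\theta)+\log2$. Since mJ(θ) = O(L), we get $\log(1/\Pr(E))\le mJ(\theta)+O(1)$, uniformly in B. ∎

### 2.5 The main stage

The main stage does not know which λ suits the horizon, so it learns λ by online gradient ascent [7]. The passage from a regret bound to a tail bound is in the spirit of [6].

The function λg(λ) need not be convex. We replace it by the convex function
$$\Gamma(\lambda)=\int_0^\lambda g(x)\,dx\ \le\ \lambda g(\lambda).$$
This replacement is what costs the factor ρ.

**One block.** Let $\Lambda=K+\lambda_0$. For λ ∈ [0,Λ], put ν = λ/ρ and choose B ∈ 𝓛 with $\log\mathbb Ee^{\nu B_b}\le\nu(g(\nu)+1)$. The choice can be made measurably in λ. Indeed, the functions $\nu\mapsto\nu^{-1}\log\mathbb Ee^{\nu B_b}$ lie in the separable space C[0,Λ], so we may take the first suitable algorithm from a fixed countable family.

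A *block with parameter λ* moves to the initial configuration of this B and runs it for b requests. Its cost Y lies in [0, b+k], and
$$\log\mathbb Ee^{\lambda Y/\rho}\le\nu\big(g(\nu)+k+1\big)\le(1+\varepsilon)\nu g(\nu)\le\nu a+(\rho-1)\nu g(\nu)\le\Gamma(\lambda).\tag{6}$$
The third inequality uses g(ν) ≤ w and the definition of ρ. The last follows by splitting the integral at ν.

**Choosing the parameters.** Block i uses parameter $\lambda_i$ and has cost $Y_i$. Start with $\lambda_1=0$. Put $\zeta=L^{-1/2}$ and $\xi_i=Y_i/\rho-g(\lambda_i)$. Let $\lambda_{i+1}$ be the point of [0,Λ] nearest to $\lambda_i+\zeta\xi_i$.

The function $\phi_i(\lambda)=\lambda Y_i/\rho-\Gamma(\lambda)$ is concave, with supergradient $\xi_i$ at $\lambda_i$, and $|\xi_i|\le b+k$. So for every λ ∈ [0,Λ],
$$\phi_i(\lambda)-\phi_i(\lambda_i)\le\xi_i(\lambda-\lambda_i)\le\frac{(\lambda-\lambda_i)^2-(\lambda-\lambda_{i+1})^2}{2\zeta}+\frac{\zeta\xi_i^2}2 .$$

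Let $S_j=Y_1+\dots+Y_j$. For j ≤ L, summing gives
$$\lambda S_j/\rho-j\Gamma(\lambda)\le\sum_{i\le j}\phi_i(\lambda_i)+O(\sqrt L).$$
By (6) and successive conditioning, $\mathbb E\exp\sum_{i\le j}\phi_i(\lambda_i)\le1$. Markov's inequality now gives, for all j ≤ L, λ ∈ [0,Λ] and real x,
$$\Pr(S_j>\rho x)\le\exp\big(-\lambda(x-jg(\lambda))+O(\sqrt L)\big).\tag{7}$$

**A brake.** The main stage follows this process until the first block j after which $S_j>\rho(jw+\varepsilon L)$. From then on, each block uses an algorithm whose cost, including repositioning, is almost surely at most $w+k+1\le\rho w$. Thus almost surely, for all j,
$$\text{the first } j \text{ blocks cost at most }\rho(jw+\varepsilon L)+b+k.\tag{8}$$
By (7) with λ = Λ and a union bound,
$$\Pr(\text{the brake is applied within } L\text{ blocks})\le\exp\big(-\Lambda\varepsilon L+O(\sqrt L)\big).\tag{9}$$

This completes the definition of F. It does not depend on n.

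### 2.6 Proposition 5 for $n<n_0$

If the opening serves all n requests, then (2) gives $F_n\le(1+6\varepsilon)L\le L'$.

Otherwise, condition on the opening, which ends after τ < n requests. The later requests are fresh. Those up to time n lie in the first j blocks of the main stage, where
$$j=\lceil(n-\tau)/b\rceil\le m+2-\tau/b\le L.$$

**Case 1: $m(w-2)<(1+\varepsilon)L$.** By (5), mw ≤ (1+2ε)L. By (2) and (8), almost surely
$$F_n\le a\tau/b+2\varepsilon L+\rho(jw+\varepsilon L)+O(1)\le\rho(mw+3\varepsilon L)+O(1)\le L'.$$

**Case 2: $m(w-2)\ge(1+\varepsilon)L$.** Let θ = (1+ε)L/m and θ′ = (1+5ε)L/m. By (5), θ′ ≥ max(θ,a)+1. We claim that
$$\sup_{\lambda_0\le\lambda\le\Lambda}\lambda(\theta'-g(\lambda))\ge J(\theta).\tag{10}$$

For $\lambda<\lambda_0$, (3) gives
$$\lambda(\theta-g(\lambda))\le\lambda_0(\theta-a)^+\le\lambda_0(\theta'-g(\lambda_0)).$$
For $\lambda_0\le\lambda\le\Lambda$, use θ′ ≥ θ. For λ > Λ, the term λ(θ−g(λ)) is negative by (4). This proves (10).

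Suppose that $F_n>L'$ and that the brake is not applied in the first j blocks. By (2), $S_j>\rho x$ for $x=(1+6\varepsilon)L-a\tau/b$. Since $a\le g\le w$,
$$x-jg(\lambda)\ge m(\theta'-g(\lambda))+\varepsilon L-2w.$$
By (7) and (10), this event has probability at most
$$\exp\big(-mJ(\theta)-\lambda_0\varepsilon L+O(\sqrt L)\big).$$

The same bound holds for the event in (9), because (4) and (5) give $\Lambda\varepsilon L\ge mJ(\theta)+\lambda_0\varepsilon L$. Comparing with Lemma 8, we obtain $\Pr(F_n>L')\le1-V_n(L)$ for large L.

This proves Proposition 5, and with it Theorem 1. ∎

## 3. Proof of Theorem 2

The construction is a form of ski rental. We may assume ρ ≥ 1. Choose δ ∈ (0,1) and H ≥ 2 with
$$2(1-\delta)>\rho(1+6\delta),\qquad2(H-1)\ge\rho(H+\delta).\tag{11}$$
Then choose an integer N with $N^{\delta/H}>4k+4$.

The space consists of k+1 *groups*. These are sets $P_i\subset[i,i+\delta]$ of N points each, for i = 1,…,k, and the single point z = 1−H. Let M be the number of requests to z among the first n. We use two comparators.

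- B keeps one server in each $P_i$ and serves z by a round trip from $P_1$. It pays at most δn + 2(H+δ)M + O(1).
- B′ keeps one server at z, one in $P_1\cup P_2$, and one in each remaining $P_i$. It pays at most (1+δ)n + O(1).

Suppose A has ratio ρ against both. We may assume A is lazy. Before each request, some group contains no server of A. Let Q be the law obtained by drawing each request uniformly from the first such group, with any random bits of A drawn as usual.

Some j ∈ {0,…,n} has $Q(M=j)\ge1/(n+1)\ge2^{-n}$. Fix the random bits. A sequence that Q can produce, with j requests to z, has Q-probability $N^{-(n-j)}$ and true probability $(kN+1)^{-n}$. So the event that every request lies in the first empty group, and M = j, has true probability at least $(2k+2)^{-n}N^{-j}$.

On this event, every request moves a server between groups. There are j moves into z and at least j−1 moves out of z, each of length at least H. Hence
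$$\Pr(A_n\ge x)\ge(2k+2)^{-n}N^{-j},\qquad x=(1-\delta)n+(2j-1)(H-1).$$

This probability is positive, so comparison with B′ gives
$$x\le\rho(1+\delta)n+O(1).$$

For the second comparison, the choice of N gives
$$\Pr(M\ge j+\delta n/H)\le2^nN^{-j-\delta n/H}<\Pr(A_n\ge x).$$
So comparison with B gives
$$x\le\rho\big(\delta n+2(H+\delta)(j+\delta n/H)\big)+O(1)\le\rho\big(5\delta n+2(H+\delta)j\big)+O(1).$$

Adding the two bounds on x, we get
$$2(1-\delta)n+4(H-1)j\le\rho(1+6\delta)n+2\rho(H+\delta)j+O(1).$$
For large n this contradicts (11). ∎

## 4. Proof of Theorem 3

Write |S| for the length of a set S ⊂ X; for the finite set Z it still denotes cardinality. Put q = k−|Z|+1.

The components of X∖Z are arcs, of lengths $\ell_1\ge\ell_2\ge\cdots$. Each has one or two ends in Z, which we call its *entrances*. Let h ∈ {1,2} be the largest number of entrances of an arc. We prove the ratio
$$8e\,(h+2k/q).$$
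For a star, take Z to be the center. Then h = 1 and q = k, which gives 24e.

**The algorithm.** Start with the points of Z as *anchors*. Add q−1 more anchors one at a time, each at a point farthest from the current anchors, as in [5]. Keep one server at each anchor, and serve each request by a round trip from the nearest anchor.

Let f(x) be the distance from x to the anchors. Apart from the initial placement, the cost is $2\sum_t f(\sigma_t)$.

**Step 1: the distribution of f.** We claim that for y > 0,
$$|\{f\le2y\}|\ge\min\Big\{|X|,\ qy+\sum_i\min(\ell_i,y)\Big\}.\tag{12}$$

This is clear if max f ≤ 2y. Otherwise, each added anchor is at distance more than 2y from every other anchor. The following sets are then disjoint and contained in {f ≤ 2y}:

- the y-neighborhood of Z, of length at least $\sum_i\min(\ell_i,y)$;
- the q−1 balls of radius y about the added anchors, each of length at least y;
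- the set {y < f ≤ 2y}, of length at least y, because f is 1-Lipschitz and X is path connected.

This proves (12).

**Step 2: splitting the offline cost.** Divide the sorted list of arcs into consecutive groups of q arcs. The last group may be smaller.

For a group G, let $R_G$ be the optimal cost of the following relaxed problem on the requests that fall in G.

- Initially no servers are present.
- A request is served either by a new server arriving from an entrance of its arc, or by a server already present on that arc. The cost is the distance travelled along the arc.
- After each request, its server is either kept or discarded for free. At most k servers may be kept at a time.

Start an offline algorithm with all servers in Z. This changes its cost by at most k·diam X. Almost surely no request lies in Z.

For each request, consider the route of its server since that server's previous request, or since the start. Either the route stays inside one arc, or its last part runs along an arc from an entrance to the request. Keep a server after a request exactly when its next route is of the first kind. This gives a relaxed solution for every group, so
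$$\mathrm{OPT}_n+k\operatorname{diam}X\ge\sum_GR_G.\tag{13}$$

**Step 3: a volume bound.** Condition on the group $G_t$ of each request $\sigma_t$. The variables $R_G$ are then independent.

Suppose G receives m ≥ 1 requests. In a relaxed solution, the *type* of a request records two things. The first is its source: one of at most hq entrances, or one of at most k kept servers (ordered by last use) together with a direction. The second is whether the server is then kept. So there are at most κ = 2(hq+2k) types per request.

Fix the types of all m requests. They determine the arc of each request. In arc-length coordinates, the positions of the requests are an affine function of the distances travelled. Its matrix is triangular with diagonal entries ±1, so it preserves volume. The nonnegative distance vectors with sum at most x have volume $x^m/m!$. Therefore
$$\Pr(R_G\le x)\le\frac{(\kappa x)^m}{m!\,|G|^m}\le\Big(\frac{e\kappa x}{m|G|}\Big)^m.$$

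Let $U_1,U_2,\dots$ be independent and uniform on [0,1], independent of the requests. Requiring each term to be at most x/m gives
$$\Pr\Big(\sum_{i\le m}\frac{|G|\,U_i}{e\kappa}\le x\Big)\ge\min\Big\{1,\frac{e\kappa x}{m|G|}\Big\}^m.$$
Thus $\sum_{i\le m}|G|U_i/(e\kappa)\preceq R_G$.

Add over the groups and remove the conditioning. With the i.i.d. variables $W_t=|G_t|U_t/q$, we get
$$\sum_{t\le n}W_t\preceq\frac{e\kappa}q\sum_GR_G.\tag{14}$$

**Step 4: comparison.** We have
$$|X|\Pr(W_t\le y)=\sum_G\min(|G|,qy).$$
The first group contributes at most qy. For any other group G, each of the q arcs in the preceding group has length at least |G|/q. So G contributes at most the sum of $\min(\ell_i,y)$ over the preceding group.

By (12), it follows that $\Pr(W_t\le y)\le\Pr(f(\sigma_t)\le2y)$. That is, $f(\sigma_t)\preceq2W_t$. Together with (13) and (14),
$$2\sum_{t\le n} f(\sigma_t)\preceq4\sum_{t\le n}W_t\preceq\frac{4e\kappa}q\big(\mathrm{OPT}_n+k\operatorname{diam}X\big).$$
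Finally, 4eκ/q = 8e(h+2k/q). ∎

## 5. Proof of Theorem 4

We follow the amortized approach of [1], with different potentials. Let the line or circle have length 1.

In any configuration, the points within distance y of a server have measure at most 2ky. By (S), every online algorithm B satisfies
$$\sum_{t\le n}U_t\preceq2k\,B_n,\tag{15}$$
where the $U_t$ are i.i.d. and uniform on [0,1].

The greedy servers cut the space into gaps. Suppose a request falls in a gap of length γ. Its cost is m = γU/2 if the gap lies between two servers, and m = γU if it is an end gap of the line. Here U is uniform on [0,1] given the past and the gap. So the values of U for successive requests are i.i.d.

**Circle.** Let Φ be one third of the length of the largest gap. A move shrinks the requested gap by m and enlarges a neighboring gap by m.

- If γ ≤ 1/2, then m + ΔΦ ≤ 4m/3 ≤ U/3.
- If γ > 1/2, the new largest gap is at most max(γ−m, 1−γ+m). Hence
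$$m+\Delta\Phi\le\max\Big\{\frac{\gamma U}3,\ \frac{U+(2\gamma-1)(U-1)}3\Big\}\le\frac U3 .$$

So the greedy algorithm pays at most $\frac13\sum U_t+\frac13$. By (15), its ratio is 2k/3.

**Line.** Let s be the distance between the two extreme servers, and let $\Phi=(1/2-s)^+$.

- In an end gap, m ≤ (1−s)U ≤ U/2 + Φ, and s grows by m. Hence $m+\Delta\Phi=(m-\Phi)^+\le U/2$.
- In an inner gap, m ≤ sU/2, and s falls by at most m. Hence $m+\Delta\Phi\le\max\{m,\ 2m-(s-1/2)^+\}\le U/2$.

So the greedy algorithm pays at most $\frac12\sum U_t+\frac12$. By (15), its ratio is k. ∎
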